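\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\P{\mathbb P}
\def\G{\mathbb G}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}

\begin{document}

\title{Steiner bundles with the largest locus of $(a,b)$-jumping pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For all values of $n,s,t,a,b$, we determine the largest dimension of the
set of $(a,b)$-jumping pairs, and of the set of $(a,b)$-jumping
subspaces, of an $(s,t)$-Steiner bundle on $\P^n$. We describe the
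families of jumping pairs of that dimension. This solves a problem of
Arrondo, who gave a bound for $a=b=1$ and classified the bundles
attaining it. We also find the optimal lower bound for the rank of the
multiplication map of two globally generated vector bundles in terms of
the dimension of the variety, and we classify the cases of equality for
line bundles.
\end{abstract}

\leftline{2020 Mathematics subject classification: 14F06, 14J60, 14N05}

\section*{Introduction}

An $(s,t)$-Steiner bundle on $\P^n$ is a vector bundle $F$ with a
presentation
$$0\to\O_{\P^n}(-1)^{\oplus s}\to\O_{\P^n}^{\oplus t}\to F\to0.$$
Its rank is $n+\delta$, where $\delta:=t-n-s\ge0$. Bundles of this kind
with $\delta=0$ were attached to rational normal curves by
Schwarzenberger \cite{Sch} and to arrangements of hyperplanes by
Dolgachev and Kapranov \cite{DK}. By work of Vall\`es \cite{V} and of
Ancona and Ottaviani \cite{AO}, the former are the only Steiner bundles
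of rank $n$ with infinitely many unstable hyperplanes.

Arrondo \cite{A} carried this circle of ideas to higher rank. From two
globally generated vector bundles $L,M$ of ranks $a,b$ on a projective
variety $X$ he constructed a generalized Schwarzenberger bundle, for which
each point of $X$ gives an $(a,b)$-jumping pair. When $a=b=1$ he proved
that the set $\tilde J_{a,b}(F)$ of jumping pairs of any Steiner bundle
with $s\ge2$ has dimension at most $\delta+1$, with equality only for four
families of Schwarzenberger bundles. From this he deduced, for line
bundles, a refinement involving $\dim X$ of the inequality
$h^0(L\otimes M)\ge b\,h^0(L)+a\,h^0(M)-ab$ of Re \cite{R}. The bound and
the classification were later extended to Steiner bundles on
Grassmannians \cite{AM} and on other varieties \cite{AMS}. In those
extensions $a=1$ and $b$ is the rank of the bundle that replaces
$\O_{\P^n}(-1)$, so for the bundles above they concern only $a=b=1$.

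The case of arbitrary $a,b$ is left open in \cite[Remark 3.11]{A}.
Moreover, even for $a=b=1$ the value $\delta+1$ is reached for very few
triples $(n,s,t)$. We therefore consider the following two problems.

\begin{question}\label{Q1}
Given $n,s,t,a,b$, what is the largest dimension of $\tilde J_{a,b}(F)$,
and how is it attained?
\end{question}

\begin{question}\label{Q2}
Given the ranks of $L$ and $M$, their numbers of sections and the
dimension of $X$, how small can the image of
$H^0(L)\otimes H^0(M)\to H^0(L\otimes M)$ be, if $\det L\otimes\det M$ is
big?
\end{question}

We answer both, in any characteristic. For the first one, let $D$ be the
maximum of
$$a(p-a)+b(q-b)$$
over the integers $a\le p\le s$ and $b\le q\le n+1$ such that
$$\min(p,s-1)\,(q-1)\le\delta\quad\hbox{and}\quad
\min(q,n)\,(p-1)\le\delta.$$
Our main result (Theorem \ref{main}) says that the largest dimension is
$D$, except for an explicit list of Schwarzenberger bundles, for which it
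is $D+1$. For instance, if $(n,s,t)=(9,10,55)$ and $a=b=1$, the maximum is
$12$, while $\delta+1=37$. The theorem also describes the components of
dimension at least $D$. When $(a,b)\ne(1,1)$ they are products of two
Grassmannians, unless $n=1$, $s=2$ or $t=s(n+1)-1$. One consequence
(Corollary \ref{linear}) has the same shape as Arrondo's theorem: for
$a\ge b$,
$$\dim\tilde J_{a,b}(F)\le\frac ab\,(t-n-s)-a(a-1)+b,$$
and we list the bundles with equality, all of which are Schwarzenberger
bundles.

The answer to Question \ref{Q2} is Theorem \ref{mult}. For line bundles
with $h^0(L)\ge h^0(M)$ and $h^0(L)>\dim X$, the bound is the linear
analogue of an inequality of Ruzsa \cite{Ru} for sumsets. In that range it
can also be deduced from \cite{Ru} by valuations, as Bachoc, Couvreur and
Z\'emor \cite{BCZ} did for $L=M$ using Freiman's lemma. Our contribution
for line bundles is the list of all cases of equality (Theorem
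\ref{minimal}). It contains both the varieties of minimal degree and
Arrondo's four families.

As in \cite{V} and \cite{A}, we project from a jumping pair. However, we
project in both factors at once, and we count the bilinear equations that
are lost, in the manner of the classical count of quadrics by inner
projections. The induction stops when no equation is left. Thus it does
not need the initial case whose absence was the obstacle pointed out in
\cite{A}.

The first section contains this count and the answer to Question
\ref{Q2}. The second one classifies the cases of equality for line
bundles. In the third one we answer Question \ref{Q1} and the analogous
question for jumping subspaces.

\section{Bilinear equations of families of jumping pairs}

\noindent{\bf General notation.} The ground field $k$ is algebraically
closed, and varieties are reduced and irreducible. The points of $\P(V)$
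are the lines in $V^*$, and $G(r,V)$ parametrizes the $r$-dimensional
subspaces of $V$. The spaces $S,V,T$ have dimensions $s$, $m=n+1$ and $t$.
We put $\P^n=\P(V^*)$, $\delta=t-n-s$ and
$$\G_{a,b}=G(a,S^*)\times G(b,V^*),$$
with projections $\pi_1,\pi_2$. Elements of $S\otimes V$ are regarded as
bilinear forms on $S^*\times V^*$.

\medskip

We use the description of Steiner bundles in \cite[Lemmas 1.2, 1.3 and
2.2]{A}. An $(s,t)$-Steiner bundle $F$ on $\P^n$ amounts to a linear map
$\mu:S\otimes V\to T$ whose kernel $K_F$ contains no tensor of rank one.
It is {\it reduced} if $\mu$ is onto. The {\it Schwarzenberger bundle} of a
triplet $(X,L,M)$ is the one for which $\mu$ is the multiplication map
$H^0(L)\otimes H^0(M)\to H^0(L\otimes M)$.

\begin{definition}
A point $(A,B)\in\G_{a,b}$ is an {\it $(a,b)$-jumping pair} of $F$ if
$A\otimes B$ lies in the image of $\mu^*$, that is, if $K_F$ vanishes on
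$A\times B$. These pairs form a closed set $\tilde J_{a,b}(F)$. The set of
{\it $(a,b)$-jumping subspaces} is $J_{a,b}(F)=\pi_2(\tilde J_{a,b}(F))$,
where $B$ is identified with its zero locus in $\P^n$.
\end{definition}

Both $\tilde J_{a,b}(F)$ and $\delta$ are unchanged if we interchange
$(S,a)$ and $(V,b)$. We will use this symmetry often, as well as the
following result.

\begin{theorem}[{\cite[Theorems 2.8, 3.7 and Remark 3.10]{A}}]\label{arrondo}
If $s,m\ge2$, then $\dim\tilde J_{1,1}(F)\le\delta+1$. Equality holds
exactly for:
\begin{enumerate}
\item[(i)] the reduced bundles with $m=2$ or $s=2$, which are those of the
triplets $(\P^1,E,\O(1))$ and $(\P^1,\O(1),E)$ with $E$ globally generated;
\item[(ii)] the bundle of $(\P^1,\O(s-1),\O(n))$, which is the only case of
equality with $\delta=0$;
\item[(iii)] the bundle of $(\P^2,\O(1),\O(1))$.
\end{enumerate}
In (ii) and (iii), $\tilde J_{1,1}(F)$ is the image of $\P^1$ and of $\P^2$
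respectively.
\end{theorem}

\begin{definition}
A subvariety $X\subset\G_{a,b}$ is {\it nondegenerate} if the spaces $A$
span $S^*$ and the spaces $B$ span $V^*$ as $(A,B)$ runs over $X$. Its space
of {\it bilinear equations} is the space $K\subset S\otimes V$ of forms
vanishing on all these $A\times B$. We write $c=\dim K$, $d=\dim X$, and
$\kappa$ for the codimension of $X$ in $\G_{a,b}$.
\end{definition}

Since $X$ is irreducible and nondegenerate, $K$ contains no tensor of rank
one. For a triplet $(X,L,M)$, the image of the map
$x\mapsto(L_x^*,M_x^*)$ is nondegenerate, and its space $K$ is the kernel
of the multiplication map.

\begin{example}\label{models}
Call $(i,j,w)$ a {\it model triple} if $1\le i\le s-a$, $1\le j\le m-b$,
and either $w=1$ or $1\le w\le i=j$. If $w=1$, let
$(Z,L_0,M_0)=(\P^1,\O(i),\O(j))$. Otherwise let
$Z=\P(\O_{\P^1}(i-w+1)\oplus\O_{\P^1}^{\oplus w-1})$, and let $L_0=M_0$ be
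the tautological line bundle, which maps $Z$ birationally onto a variety
of minimal degree in $\P^i$. The multiplication map of $L_0,M_0$ is onto,
and its kernel has dimension
$$c(i,j,1)=ij,\qquad c(i,i,w)=\binom{i+1}2+\binom{i-w+1}2.$$
Let $X_{i,j,w}$ parametrize a point of $Z$, a rank $a$ quotient of the
fiber of $L_0\oplus\O^{\oplus s-i-1}$ and a rank $b$ quotient of the fiber
of $M_0\oplus\O^{\oplus m-j-1}$. It is smooth. Its universal quotients
$L,M$ have $s$ and $m$ independent sections, and their multiplication map
is onto, with the same kernel as before. A general $M_x^*\subset V^*$
determines the point of $Z$. Hence the map to $\G_{a,b}$ is generically
injective, its image has codimension $ai+bj-w$, and the image in
$G(b,V^*)$ has dimension $b(m-j-b)+w$.
\end{example}

We will show that no nondegenerate variety has more equations than these.
Consider first a nondegenerate variety
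$Y\subset\G_{1,1}=\P(S)\times\P(V)$, with projections $Y_1,Y_2$. We can
view $S$ and $V$ as subspaces of $k(Y)$, each defined up to multiplication
by a nonzero function. Then $K$ is the kernel of the map onto the span
$SV$ of the products. Conversely, two nonzero finite-dimensional subspaces
of a function field define such a variety. An element $f\in K$ is a
rational function $f(x,y)$ on $Y\times Y$ vanishing on the diagonal. For
general $x\in Y$, let $i$, $j$ and $\rho$ be the respective ranks of the
linear maps from $K$ to $S$, $V$ and $S\oplus V$ given by
$$f\mapsto f(\cdot,x),\qquad f\mapsto f(x,\cdot),\qquad
f\mapsto\big(f(\cdot,x),f(x,\cdot)\big).$$
They are positive if $K\ne0$. We put $w=i+j-\rho$.

Over a general point of $Y_2$, the zero locus of $K$ is a linear space of
dimension $s-1-i$. These spaces sweep out a variety $Y^+\supset Y$ on
which $K$ vanishes.

\begin{lemma}\label{invariants}
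If $K\ne0$, then $1\le w\le\min(i,j)$ and
$$\dim Y^+=\dim Y_2+s-1-i\le s+m-2-\rho.$$
In particular $\rho\le\kappa$ and $\dim Y_2\le n-j+w$.
\end{lemma}

\begin{proof}
The Jacobian matrix of $K$ has rank $\rho$ at a general point of $Y$, which
gives the bound for $\dim Y^+$. The inequality $w\le\min(i,j)$ just says
that $\rho\ge\max(i,j)$.

The number $w$ is the codimension in $K$ of the sum of the kernels of the
first two maps above. Replace $Y$ by a smooth affine open set on which all
functions of $S$ and $V$ are regular. Let $\I$ be the ideal of the
diagonal, and let $e$ be the largest integer with $K\subset\I^e$. Each
$f\in K$ has a class $\bar f\in\I^e/\I^{e+1}={\rm Sym}^e\Omega_Y$. The
classes of $f(x,\cdot)$ and $f(\cdot,x)$ in
${\mathfrak m}_x^e/{\mathfrak m}_x^{e+1}$ both equal $\bar f(x)$ up to sign.
So, for general $x$, the map $f\mapsto\bar f(x)$ is nonzero on $K$ and
vanishes on both kernels. Hence $w\ge1$.
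\end{proof}

We say that $Y$ is {\it special} if $c=1$, or if $K\neq0$ is spanned by the
$2\times2$ minors of a matrix
\begin{equation}\label{matrix}
\begin{pmatrix}\sigma_0&\dots&\sigma_r\\ v_0&\dots&v_r\end{pmatrix}
\end{equation}
whose rows consist of independent elements of $S$ and of $V$. In both cases
$i=j=\rho$ and $c=\binom{\rho+1}2$, with $\rho=r$ in the second one.

\begin{lemma}\label{projection}
Assume $K\ne0$. Let $S'\subset S$ and $V'\subset V$ be the hyperplanes of
functions vanishing at a general point $x\in Y$. Let $Y'$ be the variety
they define, and mark its invariants with primes. Then:
\begin{enumerate}
\item[(i)] $c'=c-\rho$, $i'\le i-1$, $j'\le j-1$ and $\rho'\le\rho-1$.
\item[(ii)] If $Y$ is not special, then $\rho'\le\rho-2$ and
$\dim Y'=\dim Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $K'=K\cap(S'\otimes V')$ is the kernel of
$f\mapsto(f(\cdot,x),f(x,\cdot))$, so $c'=c-\rho$. Take a second general
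point $y$. The functionals $f\mapsto f(x,y)$ and $f\mapsto f(y,x)$ on $K$
are nonzero, vanish on $K'$, and factor through $f\mapsto f(\cdot,y)$ and
$f\mapsto f(y,\cdot)$ respectively. This proves (i).

Suppose that the two functionals are independent. Then $\rho'\le\rho-2$.
Write $(\alpha_x,\beta_x)\in S^*\times V^*$ for evaluation at $x$. A point
of $Y$ with the same image in $Y'$ as $y$ has the form
$(\alpha_y+\lambda\alpha_x,\beta_y+\lambda'\beta_x)$, and $f\in K$ takes the
value $\lambda f(x,y)+\lambda'f(y,x)$ there. Thus $\lambda=\lambda'=0$, and
$\dim Y'=\dim Y$.

It remains to prove that $Y$ is special if the functionals are dependent.
In that case the rational function $\theta=f(x,y)/f(y,x)$ is the same for
all nonzero $f\in K$. If $\rho=1$, then $\rho'=0$, so $K'=0$ and $c=1$.
Assume $\rho\ge2$. For a general point $x_0$ we have
$f(\cdot,x_0)=\theta(\cdot,x_0)f(x_0,\cdot)$ for all $f\in K$, and these
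functions form a space of dimension $\rho$. After multiplying $V$ by
$\theta(\cdot,x_0)$, the space $U=S\cap V$ therefore has dimension at least
two. The functionals are still dependent, and $K$ now contains all tensors
$v\otimes v'-v'\otimes v$ with $v,v'\in U$. So the new $\theta$ is $-1$.

Hence every $f\in K$ is skew-symmetric, and it lies in
$(S\otimes V)\cap(V\otimes S)=U\otimes U$. Modulo the tensors above we can
write $f=\sum\lambda_lv_l\otimes v_l$, where $(v_l)$ is a basis of $U$ and
$2\lambda_l=0$. In characteristic two, $f\in K$ gives
$(\sum\sqrt{\lambda_l}\,v_l)^2=0$. So all $\lambda_l$ vanish in any
characteristic, and $Y$ is special.
\end{proof}

For integers $0\le h\le\rho$ define
$$\Phi(\rho,h)=\sum_{r=1}^h\max(\rho+1-h,r)=
\begin{cases}
h(\rho+1-h)&\hbox{if }\rho\ge2h-1,\\[2pt]
\binom{h+1}2+\binom{\rho+1-h}2&\hbox{if }\rho\le2h,
\end{cases}$$
and put $\Phi(\rho,h)=\binom{\rho+1}2$ for $h>\rho$. This function is
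nondecreasing in both variables. It is strictly increasing in $\rho$ if
$h\ge1$, and in $h$ as long as $h\le\rho$. It also satisfies
\begin{equation}\label{recursion}
\Phi(\rho,h)=\rho+\Phi(\rho-2,h-1)\qquad\hbox{for }1\le h<\rho.
\end{equation}

\begin{proposition}\label{count}
Assume $K\ne0$, and put $h=\min(i,j)$ and $\gamma=ij-c$. Then:
\begin{enumerate}
\item[(i)] $c\le\Phi(\rho,h)$.
\item[(ii)] If $Y$ is not special, then $c\le\binom\rho2+1$.
\item[(iii)] $\gamma\ge w-1$, and equality implies $w=1$ or $i=j=w=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $Y$ is special, (i) is an equality. Otherwise Lemma \ref{projection} and
induction on $c$ give $\rho\ge2$ and
$$c\le\rho+\Phi(\rho-2,h-1)\le\rho+\binom{\rho-1}2=\binom\rho2+1.$$
This proves (ii). It also proves (i), by (\ref{recursion}) if $h<\rho$ and
directly if $h=\rho$. For (iii) we may assume $j\le i$. Then (i) reads
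$\gamma\ge\sum_{r=1}^j\min(w-1,i-r)$. The first term is $w-1$. If $w\ge2$
there is a second term, which is positive unless $i=2$.
\end{proof}

Now let $X\subset\G_{a,b}$ be nondegenerate. The points $([\alpha],[\beta])$
with $\alpha\in A$, $\beta\in B$ and $(A,B)\in X$ form a nondegenerate
variety $Y\subset\P(S)\times\P(V)$ with the same space $K$. We define the
invariants $i,j,\rho,w,\gamma$ of $X$ to be those of $Y$.

\begin{proposition}\label{dimension}
If $K\ne0$, then $i\le s-a$, $j\le m-b$, and
$$\dim X\le a(s-i-a)+b(m-j-b)+w,\qquad \dim\pi_2(X)\le b(m-j+w-b).$$
\end{proposition}

\begin{proof}
Take a general $(A,B)\in X$ and general bases $\alpha_1,\dots,\alpha_a$ of
$A$ and $\beta_1,\dots,\beta_b$ of $B$. For $f\in K$ the form
$f(\cdot,\beta_1)$ vanishes on $A$, so $i\le s-a$. Likewise $j\le m-b$.

A tangent vector to $X$ at $(A,B)$ is a pair of maps $\xi:A\to S^*/A$,
$\eta:B\to V^*/B$, and it satisfies
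$$f(\xi\alpha_r,\beta_l)+f(\alpha_r,\eta\beta_l)=0
\qquad\hbox{for all $f\in K$ and all }r,l.$$
The equations with $r=l=1$ impose $\rho$ conditions on
$(\xi\alpha_1,\eta\beta_1)$. Once this pair is fixed, those with $l=1$
impose $i$ conditions on each of $\xi\alpha_2,\dots,\xi\alpha_a$, and those
with $r=1$ impose $j$ conditions on each of
$\eta\beta_2,\dots,\eta\beta_b$. Hence
$$\kappa\ge\rho+(a-1)i+(b-1)j=ai+bj-w,$$
which is the first bound. For the second one, the ordered bases of the
spaces $B\in\pi_2(X)$ form a variety of dimension $\dim\pi_2(X)+b^2$. It
lies in the product of $b$ copies of the affine cone over $Y_2$, and this
cone has dimension at most $m-j+w$ by Lemma \ref{invariants}.
\end{proof}

We can now answer Question \ref{Q2}. Given $s,m,a,b$, let $C(\kappa)$ be the
maximum of $c(i,j,w)$ over the model triples with $ai+bj-w\le\kappa$, and
let $C(\kappa)=0$ if there is no such triple.

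\begin{theorem}\label{mult}
Let $L,M$ be globally generated vector bundles of ranks $a,b$ on a
projective variety $X$, with $h^0(L)=s$ and $h^0(M)=m$. Let $d$ be the
dimension of the image of $X$ in $\G_{a,b}$, so that $d=\dim X$ if
$\det L\otimes\det M$ is big. Then the multiplication map has rank at least
$$sm-C\big(a(s-a)+b(m-b)-d\big).$$
For all $s\ge a$, $m\ge b$ and $1\le d\le\dim\G_{a,b}$, this number equals
$h^0(L\otimes M)$ for some such triplet with $X$ smooth of dimension $d$.
\end{theorem}

\begin{proof}
Consider the invariants of the image of $X$. We may assume $K\ne0$ and, by
symmetry, $j\le i$. Put $u=i+1-w=\rho+1-j$. If $u\ge j$, then $(u,j,1)$ is a
model triple, $c\le c(u,j,1)$ by Proposition \ref{count}(i), and
$$au+bj-1=ai+bj-w-(a-1)(w-1)\le\kappa.$$
If $u<j$, put $w_0=j+1-u$. Then $(j,j,w_0)$ is a model triple,
$c\le c(j,j,w_0)$, and
$$aj+bj-w_0=ai+bj-w-(a-1)(i-j)\le\kappa.$$
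In both cases $c\le C(\kappa)$.

For the last assertion, start from a variety $X_{i,j,w}$ attaining
$C(\kappa)$, or from $\G_{a,b}$ if $C(\kappa)=0$. Its dimension is at least
$d$. Cut it by general hypersurfaces of large degree until the dimension is
$d$. The map to $\G_{a,b}$ remains generically finite. By Serre duality and
vanishing, the spaces of sections of $L$, $M$ and $L\otimes M$ do not
change.
\end{proof}

\section{Subvarieties of minimal span in a Segre variety}

In this section $Y\subset\P(S)\times\P(V)$ is nondegenerate and
$s\ge m\ge2$. We put $u=s-d=\kappa+1-n$. By Lemma \ref{invariants} and
Proposition \ref{count},
\begin{equation}\label{linebound}
c\le\Phi(\rho,\min(i,j))\le\Phi(\kappa,n).
\end{equation}
For $d<s$ this can be written in the form of Ruzsa's inequality:
\begin{equation}\label{ruzsa}
\dim SV\ge s+\sum_{r=1}^n\min(d,s-r).
\end{equation}

\begin{definition}
The variety $Y$ has {\it minimal span} if $c=\Phi(\kappa,n)$. When $s<m$ we
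use the same term after interchanging the factors.
\end{definition}

If $Y$ has minimal span and $\kappa\ge n$, then (\ref{linebound}) and the
strict monotonicity of $\Phi$ give $\rho=\kappa$ and $\min(i,j)=n$. The
classification will follow from two lemmas, according to the dimension of
$Y_2$. The first one does not require $s\ge m$.

\begin{lemma}\label{curves}
Assume that $Y_2$ is a curve and $c\ge in>0$. Then $Y_2$ is a rational
normal curve, and $Y^+=\P(E)$ for a globally generated vector bundle $E$ of
degree $i$ on $Y_2\cong\P^1$ with $H^0(E)=S$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Y^+$ changes neither $K$ nor $i$, so we may assume
$d=s-i$. We prove by induction on $d$ that the condition $c\ge(s-d)n>0$
forces the curve $Y_2$ to be rational normal. If $d=1$, then
$\dim SV\le s+n$, and Theorem \ref{arrondo} applies to $S\otimes V\to SV$.

Let $d\ge2$. Then $\dim Y_1\ge2$, since otherwise $Y=Y_1\times Y_2$ and
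$K=0$. For a general hyperplane $H\subset\P(S)$, the set
$Y\cap(H\times\P(V))$ is irreducible by Bertini's theorem. It maps onto
$Y_2$ and onto $Y_1\cap H$, which spans $H$. The space $K$ restricts
injectively to $H\times\P(V)$, because it has no tensor of rank one. As $s$
and $d$ both drop by one, the induction hypothesis applies.

Thus $V=H^0(\O_{\P^1}(n))$. Let $R\subset S\otimes\O_{\P^1}$ be the
subbundle of rank $i$ whose fiber at a general point $[\beta]$ is
$\{f(\cdot,\beta)\mid f\in K\}$. Nondegeneracy gives $H^0(R)=0$, while
$K\subset H^0(R(n))$ has dimension at least $in$. Hence
$R=\O(-1)^{\oplus i}$, and we take $E=(S\otimes\O)/R$.
\end{proof}

The next proof enlarges $S$ while keeping $\dim SV-\dim S$ fixed. This idea
and the use of leading terms are adapted from the linear versions of
addition theorems (see \cite{BSZ}, \cite{BCZ}).

\begin{lemma}\label{multipliers}
Assume that $Y$ has minimal span, that $\kappa\ge n$, and that $n=1$ or
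$\dim Y_2\ge2$. Then the space $W=\{\lambda\in k(Y)\mid\lambda V\subset S\}$
has dimension at least $\max(1,u-n+1)$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $W\cong K$ has dimension $u$. Let
$n\ge2$. If $u=1$, then $\rho=n$ and $c=\binom{n+1}2$. By Proposition
\ref{count}(ii), $K$ is spanned by the minors of a matrix (\ref{matrix})
with $r=n$, and $\sigma_0/v_0\in W$. So assume $u\ge2$.

We first check that $s$ is bounded in terms of $n$ and $d$. This is clear if
$u<n$. If $u\ge n$, then $c=un$ and $\dim SV=s+dn$. We may assume that $V$
contains $1$ and two algebraically independent functions $\xi,\eta$. Embed
the torsion-free $k[\xi,\eta]$-module generated by $S$ in a free module, and
choose a monomial order. The set $\Gamma$ of leading monomials of elements
of $S$ has $s$ elements. Call a row (resp.\ column) a class of monomials
that differ by powers of $\xi$ (resp.\ $\eta$). Each row meeting $\Gamma$
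contains an element of $\xi\Gamma\setminus\Gamma$, and
$|\Gamma\cup\xi\Gamma|\le\dim SV$. So $\Gamma$ meets at most $dn$ rows, and
likewise at most $dn$ columns. Hence $s\le(dn)^2$. For fixed $n$ and $d$ we
may therefore use descending induction on $s$.

Since $\rho=\kappa>n\ge j$, the variety $Y$ is not special. Its projection
$Y'$ of Lemma \ref{projection} has $\kappa'=\kappa-2\ge n-1$, and
$c'=\Phi(\kappa-2,n-1)$ by (\ref{recursion}). So $Y'$ has minimal span, with
$n'=n-1$ and $u'=u-1$. If $n\ge3$ then $\dim Y_2'\ge2$, because projection
from a general point of $Y_2$ lowers its dimension only when $Y_2$ is the
whole of $\P(V)$. By induction on $n$, the space
$W'=\{\lambda\mid\lambda V'\subset S'\}$ has dimension at least
$\max(1,u-n+1)$. We are done if $W'\subset W$.

Otherwise take $\lambda\in W'\setminus W$ and $v\in V\setminus V'$. The space
$\tilde S=S+k\lambda v$ has dimension $s+1$. Since $\lambda vV'\subset S'v$,
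we have $\tilde SV=SV+k\lambda v^2$. Thus the $d$-dimensional variety
$\tilde Y$ defined by $\tilde S$ and $V$ satisfies
$$c+n\le\tilde c\le\Phi(\kappa+1,n)=c+\min(u,n).$$
It follows that $u\ge n$, that $\tilde Y$ has minimal span, and that $SV$ is
a hyperplane of $\tilde SV$. By descending induction,
$\tilde W=\{\nu\mid\nu V\subset\tilde S\}$ has dimension at least $u-n+2$.

Let $\psi$ and $\alpha$ be functionals on $\tilde SV$ and $\tilde S$ with
kernels $SV$ and $S$. There is a nonzero $\beta\in V^*$ such that
$\psi(\sigma v')=\alpha(\sigma)\beta(v')$ for all $\sigma\in\tilde S$ and
$v'\in V$. Choose $v_0$ with $\beta(v_0)=1$. For $\nu\in\tilde W$ we get
$$\alpha(\nu v')=\psi(\nu v'v_0)=\alpha(\nu v_0)\beta(v').$$
So the single condition $\alpha(\nu v_0)=0$ implies $\nu\in W$, and
$\dim W\ge u-n+1\ge1$.
\end{proof}

We also need Castelnuovo's theorem (see \cite{Z}, \cite{EH}). A
nondegenerate variety of codimension $e$ in a projective space lies on at
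most $\binom{e+1}2$ independent quadrics. Equality holds if and only if it
has the minimal degree $e+1$, and then the quadrics cut it out.

\begin{theorem}\label{minimal}
Let $s\ge m\ge2$. A nondegenerate variety $Y\subset\P(S)\times\P(V)$ has
minimal span if and only if it is one of the following:
\begin{enumerate}
\item[(i)] The Segre variety itself, or an irreducible hyperplane section.
\item[(ii)] The locus where a matrix (\ref{matrix}) with $2\le r\le n$ has
rank at most one.
\item[(iii)] The graph of the projection of a variety of minimal degree
$Z\subset\P(S)$ from a linear space $\Lambda\subset Z$ of dimension $s-m-1$
(empty if $s=m$).
\item[(iv)] $\P(E)$, where $E$ is globally generated of degree at least $n$
on $\P^1$, $S=H^0(E)$ and $V=H^0(\O_{\P^1}(n))$.
\item[(v)] $\P(E)$, where $E=\O_{\P^2}(2)\oplus\O_{\P^2}^{\oplus s-6}$,
$S=H^0(E)$ and $V=H^0(\O_{\P^2}(1))$.
\end{enumerate}
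\end{theorem}

\begin{proof}
Suppose for a moment that $V\subset S$ inside $k(Y)$. Then $Y$ is the graph
of the projection of $Z=Y_1$, which has codimension $u-1$, from the zero
locus $\Lambda$ of $V$. The map $S\otimes V\to{\rm Sym}^2S$ has kernel
$\bigwedge^2V$, and its image consists of the quadrics containing $\Lambda$.
Therefore
\begin{equation}\label{quadrics}
c=\binom{n+1}2+h^0(\I_{Z\cup\Lambda}(2)).
\end{equation}

In case (iii) we have $u\le n+1$, because $\dim\Lambda<d$. So
(\ref{quadrics}) gives $c=\binom{n+1}2+\binom u2=\Phi(\kappa,n)$. In (i) and
(ii) we have $c=\binom{\kappa+1}2$ with $\kappa\le n$. In (iv) and (v) we
have $c=un$, with $u=\deg E\ge n$ and $(u,n)=(4,2)$ respectively. Thus all
these varieties have minimal span.

Conversely, let $Y$ have minimal span. If $\kappa\le1$, we are in case (i).
If $2\le\kappa\le n$, then $c=\binom{\kappa+1}2$, so $Y$ is special by
Proposition \ref{count}(ii). The zero locus of $K$ is then irreducible of
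codimension $\kappa$, and we are in case (ii). Assume from now on that
$\kappa>n$.

If $Y_2$ is a curve, then $Y=Y^+$ by Lemma \ref{invariants}, since
$\rho=\kappa$. Hence $u=i\ge n$ and $c=in$, and Lemma \ref{curves} gives
(iv).

If $\dim Y_2\ge2$, Lemma \ref{multipliers} allows us to assume
$1\in V\subset S$. Suppose $u\le n+1$. Then (\ref{quadrics}) gives
$h^0(\I_{Z\cup\Lambda}(2))=\binom u2$. So $Z$ has minimal degree, and all the
quadrics containing it contain $\Lambda$. This is case (iii).

Suppose finally $u\ge n+2$, so that $\dim W\ge u-n+1\ge3$. Let $d_0\ge2$ be
the dimension of the variety defined by $W$ and $V$. Theorem \ref{arrondo}
for $W\otimes V\to WV$ gives
$$d_0\le\dim WV-n-\dim W+1\le\dim WV-u.$$
On the other hand $WV\subset S$, so $k(Y)$ is generated by $W$, $V$ and
$s-\dim WV$ further elements of $S$. Hence $s-u=d\le d_0+s-\dim WV$. All these
inequalities must be equalities. In particular the further elements are
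algebraically independent over the field generated by $W$ and $V$. As
$d_0\ge2$ and both $W$ and $V$ have dimension at least three, we are in case
(iii) of Theorem \ref{arrondo}. So $V=H^0(\O_{\P^2}(1))$ and
$WV=H^0(\O_{\P^2}(2))$, which gives (v).
\end{proof}

Every dimension $1\le d\le s+m-2$ occurs in the list. Indeed, for $2\le u\le n$
one can take in (iii) a cone over a rational normal curve of degree $u$, and
(i), (ii), (iv) cover the other values of $u$. So for line bundles
$C(\kappa)=\Phi(\kappa,n)$, and Theorem \ref{minimal} lists the cases of
equality in Theorem \ref{mult}.

\section{Steiner bundles with the largest $(a,b)$-jumping locus}

We now fix $n,s,t,a,b$ with $t\ge n+s$, $1\le a<s$ and $1\le b\le n$. (If
$a=s$ or $b=m$, then $\tilde J_{a,b}(F)$ is empty or a Grassmannian.) We no
longer assume $s\ge m$. A component of $\tilde J_{a,b}(F)$ may be degenerate,
so we first determine how its span constrains $t$. For $1\le p\le s$ and
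$1\le q\le m$, put
$$\delta(p,q)=\max\{\min(p,s-1)(q-1),\ \min(q,n)(p-1)\}.$$
This is nondecreasing in $p$ and $q$. We call $(p,q)$ {\it admissible} if
$\delta(p,q)\le\delta$.

\begin{lemma}\label{span}
Let $P\subset S^*$ and $Q\subset V^*$ have dimensions $p$ and $q$. Let
$X\subset G(a,P)\times G(b,Q)$ be nondegenerate, with $c$ independent
bilinear equations on $P\times Q$. There is an $(s,t)$-Steiner bundle $F$
with $X\subset\tilde J_{a,b}(F)$ if and only if $\delta\ge\delta(p,q)-c$.
\end{lemma}

\begin{proof}
The spaces $A\otimes B$ with $(A,B)\in X$ span a space $N$ of dimension
$pq-c$. We look for a map $\mu^*:T^*\to S^*\otimes V^*$ whose image contains
$N$ and has no base points on $\P(S^*)\times\P(V^*)$. No bilinear equation
of $X$ has rank one, so the base locus of $N$ consists of the points
$([\sigma],[v])$ with $\sigma_{|P}=0$ or $v_{|Q}=0$. If $p<s$ the first
condition defines a set of dimension $s+n-p-1$, and if $q<m$ the second one
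defines a set of dimension $s+n-q-1$. Let $e$ be the dimension of the base
locus, with $e=-1$ if it is empty. Bilinear forms define very ample divisors,
so $e+1$ further forms are necessary and sufficient to remove it. The
condition is thus $t\ge pq-c+e+1$, which is the stated one.
\end{proof}

Let $X$ be an irreducible component of $\tilde J_{a,b}(F)$. From now on, $P$
and $Q$ are the spans of its spaces $A$ and $B$, and the invariants of $X$
are computed in $G(a,P)\times G(b,Q)$. Then $X$ is a component of the zero
locus of $K$ in that product. If $K=0$, then $X=G(a,P)\times G(b,Q)$, the
pair $(P,Q)$ is a $(p,q)$-jumping pair, and $(p,q)$ is admissible. If
$K\ne0$, we put
$$p_0=p-i\ge a,\qquad q_0=q-j\ge b,\qquad\delta_0=(p-1)(q-1)-c.$$
Lemma \ref{span} gives $\delta\ge\delta_0$, and more precisely
\begin{equation}\label{degenerate}
\delta\ge\delta_0+q-1\ \hbox{ if }p<s,\qquad
\delta\ge\delta_0+p-1\ \hbox{ if }q<m.
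\end{equation}
In particular, if $\delta=\delta_0$, then $(p,q)=(s,m)$, $t=sm-c$, and $F$ is
reduced with $K_F=K$. The next lemma will let us compare $X$ with a product
of Grassmannians.

\begin{lemma}\label{exchange}
Assume $K\ne0$. Then $(p_0+w-1,q_0)$ is admissible. So is $(p_0+w,q_0)$,
unless $\delta=\delta_0$ and one of the following holds:
\begin{enumerate}
\item[(a)] $w=1$, $c=ij$, and either $c=1$, or $n=1$, or $s=2$, or
$\delta=0$.
\item[(b)] $i=j=w=2$, $c=3$ and $s=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_1=p_0+w\le p$. As $q_0\le n$, we must compare $\delta$ with
$\min(p_1,s-1)(q_0-1)$ and with $q_0(p_1-1)$. With $\gamma=ij-c$ we have
\begin{align*}
\delta_0-p_1(q_0-1)&=(i-w-1)(q_0-1)+j(p_0-1)+\gamma,\\
\delta_0-q_0(p_1-1)&=(i-w)(q_0-1)+(j-1)(p_0-1)+\gamma-w.
\end{align*}
The first expression is nonnegative if $i>w$. If $i=w$, it is at least
$-(q_0-1)$, and $p_1=p$. In that case either $p=s$ and
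$\min(p_1,s-1)=p_1-1$, or $p<s$ and (\ref{degenerate}) applies. So we always
have $\delta\ge\min(p_1,s-1)(q_0-1)$.

By Proposition \ref{count}(iii), the second expression is at least $-1$.
Hence $(p_1-1,q_0)$ is admissible. If $(p_1,q_0)$ is not, then
$\delta=\delta_0$, $\gamma=w-1$ and
$$(i-w)(q_0-1)=(j-1)(p_0-1)=0.$$
For $w=1$, the four ways of satisfying these two equations give the four
cases of (a). Otherwise $i=j=w=2$ and $p_0=1$, which is (b).
\end{proof}

We need one more lemma, for curves of jumping pairs of bundles of rank
$n+1$. The symmetric case $S=V$ is treated in \cite{BCZ}.

\begin{lemma}\label{degree}
Let $s,m\ge3$. Let $Y\subset\P(S)\times\P(V)$ be a nondegenerate curve with
$\dim SV=s+m$ that is a component of the zero locus of $K$. Then $Y$ has
degree at most $s+m$ in $\P(SV)$.
\end{lemma}

\begin{proof}
If $s=m=3$, then $Y$ is a component of a linear section of a Segre variety
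of degree six, and B\'ezout's theorem applies. Otherwise we may assume
$s\ge4$, and we use induction on $s+m$. By Lemma \ref{invariants} with the
factors interchanged, $K$ vanishes on a variety of dimension $1+n-j$
containing $Y$. So $j=n$. Let $S'\subset S$ consist of the functions
vanishing at a general point $x$. Then $K\cap(S'\otimes V)$ has dimension
$c-n$, so $\dim S'V=s+m-1$. Hence the curve $Y'$ defined by $S'$ and $V$ is
the projection of $Y\subset\P(SV)$ from $x$.

The zero locus of $K$ is cut out by quadrics in $\P(SV)$, and it does not
contain the cone over $Y$ with vertex $x$. So a general line of this cone
meets $Y$ in a scheme of length two, and $\deg Y'=\deg Y-1$. We conclude by
induction if $Y'$ is a component of the zero locus of its own bilinear
equations.

If it is not, Theorem \ref{arrondo} gives $s-1=m=3$ and $S'=\lambda_xV$ for
some function $\lambda_x$. Were this to happen for two general points, the
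two functions $\lambda_x$ would span a pencil $W$ with $WV=S$. By Theorem
\ref{arrondo} for $W\otimes V\to S$, the curve $Y_2$ would be a conic. Then
$\dim S'V=\dim VV=5$, whereas $\dim S'V=6$.
\end{proof}

By Lemma \ref{span}, bundles with an $(a,b)$-jumping pair exist if and only
if $(a,b)$ is admissible. In that case we put
$$D=\max\{a(p-a)+b(q-b)\mid p\ge a,\ q\ge b,\ (p,q)\hbox{ admissible}\}.$$

\begin{theorem}\label{main}
Assume that $(a,b)$ is admissible. Then some $(s,t)$-Steiner bundle on $\P^n$
has a family of $(a,b)$-jumping pairs of dimension $D$. For every
$(s,t)$-Steiner bundle $F$ on $\P^n$ the following hold.
\begin{enumerate}
\item[(i)] We have $\dim\tilde J_{a,b}(F)\le D$, except in the cases below. In
them $F$ is a Schwarzenberger bundle and $\dim\tilde J_{a,b}(F)=D+1$.
\begin{enumerate}
\item[1)] $\min(s,m)=2$, $t<sm$ and $F$ is reduced.
\item[2)] $s,m\ge3$, $t=sm-1$ and $F$ is reduced; either $a=b$, or $a>b=n$,
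or $b>a=s-1$; and the form spanning $K_F$ has rank two if $(a,b)\ne(1,1)$.
\item[3)] $a=b=1$, and $F$ is the bundle of $(\P^1,\O(s-1),\O(n))$ or of
$(\P^2,\O(1),\O(1))$.
\end{enumerate}
\item[(ii)] Let $(a,b)\ne(1,1)$. Unless $F$ is reduced and $\min(s,m)=2$ or
$t=sm-1$, every component of $\tilde J_{a,b}(F)$ of dimension $D$ is a
product $G(a,P)\times G(b,Q)$, where $(P,Q)$ is a $(p,q)$-jumping pair of $F$.
\item[(iii)] Let $a=b=1$. Every component of $\tilde J_{1,1}(F)$ of dimension
at least $D$ is one of the following, inside the Segre variety
$G(1,P)\times G(1,Q)$:
\begin{enumerate}
\item[1)] the whole variety, or a variety listed in Theorem \ref{minimal};
\item[2)] a component of a proper intersection with two hyperplanes;
\item[3)] for $t=n+s+1$, a curve of degree at most $t$ spanning $\P(T)$;
\item[4)] for $(n,s,t)=(3,4,12)$, a threefold spanning $\P(T)$.
\end{enumerate}
\end{enumerate}
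\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{span} for a product of Grassmannians of
dimension $D$. By symmetry we may assume $a\ge b$. Let $X$ be a component of
$\tilde J_{a,b}(F)$. If $K=0$, then $X$ is a product and $\dim X\le D$.
Assume $K\ne0$. Proposition \ref{dimension} gives
\begin{equation}\label{dimX}
\dim X\le a(p_0-a)+b(q_0-b)+w.
\end{equation}
Since $(p_0+w-1,q_0)$ is admissible, $\dim X\le D+1$. If $(p_0+w,q_0)$ is
admissible, we even get $\dim X\le D-(a-1)w$.

Suppose $a\ge2$. Then $s>p_0\ge2$ and $\delta\ge\delta(a,b)>0$, so the only
possible exceptions in Lemma \ref{exchange} are $c=1$ and $n=1$. This proves
(ii). Suppose $a=b=1$ and $\dim X=D+1$. Then neither $(p_0+w,q_0)$ nor
$(p_0,q_0+w)$ is admissible. So case (b) of the lemma can occur only with
$s=m=3$ and $\delta=1$. For these values, and also for $\delta=0$, we have
$D=\delta$, and Theorem \ref{arrondo} shows that the dimension $D+1$ occurs
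exactly for the bundles of (i.3).

To prove (i), it remains to examine the reduced bundles with $\min(s,m)=2$
and $t<sm$, and those with $s,m\ge3$ and $t=sm-1$. We do this for arbitrary
$a,b$.

--Let $n=1$ and $t<2s$; the case $s=2$ is symmetric. The admissible pairs are
$(p,1)$ with $p\le\delta+1$ and $(p,2)$ with $p\le\delta$. So
$D=a(\delta+1-a)$. The bundle $F$ comes from a triplet $(\P^1,E,\O(1))$ with
$E$ of rank $\delta+1$. The rank $a$ quotients of the fibers of $E$ give a
family of jumping pairs of dimension $D+1$.

--Let $s,m\ge3$ and $t=sm-1$. Then $K_F$ is spanned by a form $f$ of rank
$r\ge2$, and $F$ is the Schwarzenberger bundle of the divisor $f=0$ in
$\P(S)\times\P(V)$, with the line bundles $\O(1,0)$ and $\O(0,1)$. All pairs
are admissible except $(s,m)$, $(s-1,m)$ and $(s,n)$. Put
$$D_0=a(s-1-a)+b(n-b)=\dim\G_{a,b}-a-b.$$
Comparing $(s-1,n)$ with $(s,n-1)$ and $(s-2,m)$, we see that $D\ge D_0$, with
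equality exactly when $a=b$, or $a>b=n$, or $b>a=s-1$. A component of
dimension $D+1$ is nondegenerate in $\G_{a,b}$ by Lemma \ref{exchange}. So it
has $i=j=w=1$, and (\ref{dimX}) forces $D=D_0$. If $a=b=1$, the divisor $f=0$
is such a component. Otherwise $D=D_0$ implies $a,b\ge2$.

The form $f$ induces a perfect pairing between $r$-dimensional quotients of
$S^*$ and $V^*$. Consider the jumping pairs for which the images of $A$ and
$B$ in these quotients have dimensions $x$ and $y$. If there are any, then
$x+y\le r$, and they form a set of codimension
\begin{multline*}
(a-x)(r-x)+(b-y)(r-y)+xy\\
=ab-(a-x)(b-y)+(r-x-y)(a+b-x-y).
\end{multline*}
At a general point of a nondegenerate component we have $x,y\ge1$. Since
$a,b\ge2$, the codimension can be $a+b-1$ only if $x=y=1$ and $r=2$.
Conversely, for $r=2$ the variety $X_{1,1,1}$ of Example \ref{models} gives a
family of that codimension. This completes the proof of (i).

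We turn to (iii). We may assume $p\ge q$. Let $X$ be a component of dimension
$d\ge D$ that is not as in (iii.1) or (iii.2). As $X$ is a component of the
zero locus of $K$, we have $c\ge\kappa$. Since $\Phi(\kappa,1)=\kappa$ and
$\Phi(2,2)=3$, it follows that $q\ge3$ and $\kappa\ge3$. Also, $X$ is not
special, since otherwise it would be of type (i) or (ii) in Theorem
\ref{minimal}. Because $d\ge D$, no admissible pair has sum $d+3$.

Suppose $\kappa\le q-1$. The pair $(p,q-\kappa+1)$ has sum $d+3$, so
$$(p-1)(q-1)-c=\delta_0\le\delta<\delta(p,q-\kappa+1)=(p-1)(q-\kappa+1).$$
With Proposition \ref{count}(ii) this gives
$$\kappa(\kappa-2)\le(p-1)(\kappa-2)<c\le\binom\kappa2+1.$$
Hence $\kappa=3$, $c=4$, $p=q=4$ and $\delta=\delta_0=5$. This is (iii.4).

Suppose $\kappa\ge q$, that is, $d\le p-2$. The pair $(d+2,1)$ is not
admissible, so $\delta\le d$. Since $X$ does not have minimal span, the
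inequality (\ref{ruzsa}) is strict for it. Therefore
$$d\ge\delta\ge\delta_0\ge1+\sum_{r=1}^{q-1}\big(\min(d,p-r)-1\big)\ge2d-1.$$
So $d=\delta=\delta_0=1$, and Lemma \ref{degree} gives (iii.3).
\end{proof}

The same lemmas determine the largest set of jumping subspaces.

\begin{corollary}\label{subspaces}
Assume that $(a,b)$ is admissible, and let $q^*$ be the largest $q$ such that
$(a,q)$ is admissible. The maximum of $\dim J_{a,b}(F)$ over all
$(s,t)$-Steiner bundles on $\P^n$ is $b(q^*-b)+1$ in the following cases,
and $b(q^*-b)$ otherwise:
\begin{enumerate}
\item[(i)] $t=sm-1$ and $a=s-1$.
\item[(ii)] $n=1$ and $a=t-s$.
\item[(iii)] $s=2$ and $t<2m$.
\item[(iv)] $t=n+s$.
\item[(v)] $n=2$, $t=3s-3$ and $(a,b)=(s-2,1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{span} the maximum is at least $b(q^*-b)$. Let $X$ be a component
of $\tilde J_{a,b}(F)$ with $\dim\pi_2(X)>b(q^*-b)$. Then $K\ne0$, and
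$q_0+w>q^*$ by Proposition \ref{dimension}. So neither $(a,q_0+w)$ nor
$(p_0,q_0+w)$ is admissible. Apply Lemma \ref{exchange} with the factors
interchanged. It gives $q^*=q_0+w-1$ and $t=sm-c$, and it leaves the following
possibilities.

If $c=1$, then $(a,m)$ is not admissible, which forces $a=s-1$. If $n=1$, then
$\delta=p_0-1$ and $(a,2)$ is not admissible, so $a=p_0=t-s$. If $s=2$ or
$\delta=0$, then $p_0=a=1$. If $i=j=w=2$ and $c=m=3$, then $q_0=b=1$, and
$2a>\delta=2s-5$ forces $a=s-2$. Thus we are in one of the five cases, always
with $a=p_0$. Then (\ref{dimX}) gives $\dim X\le b(q_0-b)+w=b(q^*-b)+1$.

This value is attained by the bundle of $X_{s-a,j,w}$, where $(j,w)$ is
$(1,1)$, $(1,1)$, $(2m-t,1)$, $(n,1)$ and $(2,2)$ respectively.
\end{proof}

We finish with two linear bounds. For $a=b=1$ they reduce to Theorem
\ref{arrondo} and to \cite[Corollary 3.9]{A}, so we state them for $a\ge2$.

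\begin{corollary}\label{linear}
Let $a\ge\max(b,2)$, and let $F$ be an $(s,t)$-Steiner bundle on $\P^n$ with an
$(a,b)$-jumping pair. Then
$$\dim\tilde J_{a,b}(F)\le\frac ab\,(t-n-s)-a(a-1)+b.$$
Equality holds if and only if either $n=1$ and $F$ is reduced, or
$F=T_{\P^n}(-1)^{\oplus s}$ with $b=n$ or $a=b=s-1$.
\end{corollary}

\begin{proof}
Call $\Delta$ the right-hand side, and let $(p,q)$ be admissible with $p\ge a$
and $q\ge b$. If $p=a=b$, then $\delta\ge a(q-1)$, so $\Delta\ge b(q-b)+a$.
Otherwise $p-1\ge b$. With $q_1=\min(q,n)$ we have $\delta\ge q_1(p-1)$, and so
$$\Delta-a(p-a)-b(q-b)\ge(q_1-b)\Big(\frac{a(p-1)}b-b\Big)+b(q_1+1-q)\ge0.$$
The left-hand side vanishes exactly when $q=m$, $\delta=n(p-1)$, and $b=n$ or
$a=b=p-1$. Admissibility then forces $p=s$ and $t=sm$. Hence $D\le\Delta$, and
a product of Grassmannians of dimension $\Delta$ occurs exactly for
$F=T_{\P^n}(-1)^{\oplus s}$ in the stated cases.

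By the proof of Theorem \ref{main}, any other component $X$ of dimension at
least $D$ has $F$ reduced and $n=1$, or else $c=1$ and $t=sm-1$. In the first
case $\dim\tilde J_{a,b}(F)=a(\delta+1-a)+1=\Delta$. Assume $n\ge2$ in the
second case. Then $\dim X\le\dim\G_{a,b}-(a+b-1)$. The inequality already
proved for $t=sm$ gives $\dim\G_{a,b}\le\Delta+a/b$, strictly if $b=1$. Hence
$\dim X<\Delta$.
\end{proof}

\begin{corollary}\label{re}
In the situation of Theorem \ref{mult}, assume $s>a$, $m>b$ and
$a\ge\max(b,2)$. Then the multiplication map has rank at least
$$bs+am-ab+\frac{d-b}a.$$
Equality holds if and only if the image of $X$ in $\G_{a,b}$ is one of the
following:
\begin{enumerate}
\item[(i)] The whole of $\G_{a,b}$, with $m=b+1$ or $a=b=s-1$.
\item[(ii)] The Grassmann bundle of rank $a$ quotients of a globally generated
bundle $E$ on $\P^1$, where $b=1$, $S=H^0(E)$, $V=H^0(\O_{\P^1}(n))$, and
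$n=1$ or $E$ has rank $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\bar s=s-a$ and $\bar m=m-b$. We must show that
$\varepsilon=a(\bar s\bar m-c)+b-d$ is nonnegative. If $K=0$, then
$\varepsilon=(\bar m-1)(a\bar s-b)+\kappa$, which leads to (i). If $K\ne0$,
Proposition \ref{dimension} gives
$$\varepsilon\ge a(\bar s-i)(\bar m-1)+(ai-b)(\bar m-j)+(a\gamma+b-w).$$
The three terms are nonnegative, the last one by Proposition
\ref{count}(iii). If $\varepsilon=0$, then $b=w=1$, $\gamma=0$, $j=n$ and
$d=a(s-i-a)+1$, and moreover $n=1$ or $s-i=a$. By Lemma \ref{invariants},
$Y_2$ is a curve, and $c=in$. Lemma \ref{curves} then provides a bundle $E$ of
rank $s-i$ whose Grassmann bundle contains the image of $X$. The two have the
same dimension, so they coincide. Conversely, in case (ii) we have
$c=n\deg E$, which gives $\varepsilon=0$.
\end{proof}

\begin{remark}
The maxima in Theorem \ref{main} and Corollary \ref{subspaces} and the minimum
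in Theorem \ref{mult} are exact for all values of the parameters. Two finer
points of classification are not settled here. First, the curves and
threefolds in parts (iii.3) and (iii.4) of Theorem \ref{main} are described by
their invariants, and we have not divided them into families. Second, for
$(a,b)\ne(1,1)$ we have classified the cases of equality in Corollary
\ref{re}, but not all those in the stronger Theorem \ref{mult}.
\end{remark}

\end{document}
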